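\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cX}{\mathsf{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\stair}{\mathbf{m}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{$SL_2$-orbits on Calogero-Moser spaces and Hilbert schemes: an elementary approach}
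\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the results of Bellamy and Ginzburg on the $SL_2$-orbits of torus fixed points in the Calogero-Moser space and the Hilbert scheme of the plane, and on the representation attached to the $SL_2$-fixed point. The two spaces are compared by passing to an associated graded module, and the fixed point is written down as a pair of matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The group $SL_2$ acts on the Calogero-Moser space $\cX$ of $n$ particles, and $GL_2$ acts on the Hilbert scheme $\Hilb^n\C^2$. Each partition $\la$ of $n$ gives torus fixed points $x_\la\in\cX$ and $y_\la\in\Hilb^n\C^2$. Bellamy and Ginzburg \cite{BG} proved that $SL_2$ fixes $x_\la$ exactly when $\la$ is a staircase $\stair=(m,m-1,\dots,1)$, as Kumar and Thomsen \cite{KT} had shown for $y_\la$. They determined the stabilizers and orbit closures of all the $x_\la$ and $y_\la$. They also expressed, by Kostka-Macdonald polynomials, the $SL_2\times\s_n$-character of the fiber at $x_\stair$ of the Etingof-Ginzburg bundle $\R$. We reprove these results in full, as Theorems \ref{thm:CM}, \ref{thm:char} and \ref{thm:Hilb}.

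In \cite{BG}, the fixed points are detected by the parity of the tangent weights, which are computed from the theory of endomorphisms of Verma modules \cite{Be}. The other route mentioned there is hyper-K\"ahler rotation. We use two pieces of linear algebra instead. A Calogero-Moser pair of matrices has a cyclic vector, and the two matrices commute on the associated graded space. This gives an equivariant map of sets $\cX\to\Hilb^n\C^2$, which rules out every partition but the staircase. For the staircase, a one-line formula exhibits the fixed point.

The orbit closures are obtained in \cite{BG} from theorems of Bia\l ynicki-Birula, Matsushima and Mabuchi, purity of the boundary, and the Hilbert-Mumford criterion. Here they follow from the behavior at infinity of a single map from the affine line. Beyond textbook facts, we use only the description of simple modules over the Cherednik algebra recalled in \S\ref{sec:setup} and two formulas from Macdonald's book. None of these involves the $SL_2$-action.

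Several ingredients have earlier sources. Lemma \ref{lem:orbit} adapts the classical proof that semisimple conjugacy classes are closed, cf.\ \cite{St}. The first formula of Lemma \ref{lem:char} is Gordon's \cite[Theorem 6.4]{Go}, and our proof is a shortened form of his; for the second, compare \cite{Pr}. Griffeth \cite{Gr1} filtered the $n!$-dimensional simple modules starting from their invariant vector, and he has recently combined this with the Kempf-Ness theorem to reprove the $n!$ theorem \cite{Gr2}. Proposition \ref{prop:gr} applies the same idea to an $n$-dimensional subspace, where no analysis is needed; the trace argument in its proof is standard, cf.\ \cite{Wi}. Matrices for all the torus fixed points were found by Wilson \cite[\S6]{Wi}. Ours are modeled instead on $\C[x,y]$, in the manner of rotation invariant noncommutative instantons, cf.\ \cite{Ne}.

Section 2 contains two lemmas on $SL_2$-actions. The Calogero-Moser space is treated in section 3 and the Hilbert scheme in section 4.

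\section{$SL_2$-actions}

Let $G=SL_2$ act on $S=\C[x,y]=\bigoplus_k S_k$ through its standard action on $S_1=\C x\oplus\C y$. The diagonal torus $T$ has weight $1$ on $x$ and $-1$ on $y$, and $\chi_T$ denotes the $T$-character, written in the variable $q$. Let $B$, resp.\ $B^-$, be the stabilizer of the line $\C y$, resp.\ $\C x$. Define $u_s\in B$ by $(x,y)\mapsto(x+sy,y)$, and $w_0\in N(T)$ by $(x,y)\mapsto(y,-x)$.

\begin{lem}\label{lem:orbit}
Let $p$ be a $T$-fixed point of a $G$-variety $M$, with stabilizer $K$.
\begin{enumerate}
\item $K$ is one of $T$, $N(T)$, $B$, $B^-$, $G$.
\item If $M$ is affine, then $Gp$ is closed and $K\neq B,B^-$.
\item If $M$ is projective, then $p_\infty=\lim_{s\to\infty}u_sp$ is fixed by $B$, and $\overline{Gp}=Gp\cup Gp_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The Lie algebra of $K$ is a sum of $T$-weight spaces, so $K^\circ$ is $T$, $B$, $B^-$ or $G$. Since $K$ normalizes $K^\circ$, we get (1).

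The set $Bp$ is the image of the $B$-equivariant map $f:B/T=\mathbb A^1\to M$, $s\mapsto u_sp$. As $G/B$ is complete, $G\cdot\overline{Bp}$ is closed, and therefore equals $\overline{Gp}$. If $M$ is affine, then $f$ is given by polynomials in $s$. So $f$ is constant or finite, and $Bp$ is closed. Moreover $G/B=\Ps^1$ cannot lie in $M$. This is (2). If $M$ is projective, then $f$ extends to a $B$-equivariant map $\Ps^1\to M$ with image $Bp\cup\{p_\infty\}$. Since $B$ fixes $\infty$, this is (3).
\end{proof}

The diagram of $\la$ consists of the boxes $b=(i,j)$ with $j\ge0$ and $0\le i<\la_{j+1}$. We write $c(b)=i-j$ for the content of $b$ and $h(b)$ for its hook length. The monomials $x^iy^j$ with $(i,j)\notin\la$ span an ideal $I_\la$, which is the point $y_\la\in\Hilb^n\C^2$. As in \cite{BG}, $\la$ is called \emph{steep} if its nonzero parts are distinct.

\begin{lem}\label{lem:ideals}
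Let $I\subset S$ be an ideal of colength $n$.
\begin{enumerate}
\item If $I$ is homogeneous and $T$-stable, then $I=I_\la$ for some $\la$. The character $\chi_T(S/I_\la)=\sum_{b\in\la}q^{c(b)}$ determines $\la$. Also, $w_0I_\la=I_{\la^t}$.
\item $I_\la$ is stable under $B$, resp.\ $B^-$, if and only if $\la$, resp.\ $\la^t$, is steep.
\item $I$ is $G$-stable if and only if $I=S_{\ge m}=I_\stair$ for some $m$.
\end{enumerate}
\end{lem}

\begin{proof}
The monomials in $S_k$ have distinct weights, and a diagram is determined by the number of its boxes of each content. This gives (1). The ideal $I_\la$ is $B$-stable if and only if $y\partial_x$ preserves it. This means that $(i+1,j-1)\in\la$ whenever $(i,j)\in\la$ and $j>0$, which is steepness. Apply $w_0$ for $B^-$. Finally, the $S_k$ are pairwise non-isomorphic simple $G$-modules, so a $G$-stable ideal is a sum of some of them.
\end{proof}

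\section{Calogero-Moser spaces}

\subsection{}\label{sec:setup}
Let $\HH$ be the rational Cherednik algebra of $\s_n$ at $t=0$ and $\mathbf c\ne0$. After rescaling, it is generated by $\s_n$, commuting elements $x_1,\dots,x_n$ and commuting elements $y_1,\dots,y_n$. The group permutes both families, and
\[
[y_i,x_j]=s_{ij}\quad(i\neq j),\qquad [x_i,y_i]=\sum_{j\ne i}s_{ij}.
\]
For $\ell=\alpha x+\beta y\in S_1$ put $\ell_i=\alpha x_i+\beta y_i$. The group $G$ acts on $\HH$ by $g(\ell_i)=(g\ell)_i$, fixing $\s_n$. Hence it acts on the affine variety $\cX=\Spec Z(\HH)$. We grade $\HH$ by $T$-weights.

Let $e\in\C\s_n$ be the symmetrizer and let $\s_{n-1}$ be the stabilizer of $1$. For a point $p\in\cX$ with maximal ideal $\m_p$, set
\[
\R_p=\HH e/\m_p\HH e,\qquad \V_p=\R_p^{\s_{n-1}},
\]
and let $v\in\V_p$ be the image of $e$. Each $g\in G$ induces an isomorphism $\R_p\to\R_{gp}$ which commutes with $\s_n$, sends $v$ to $v$, and intertwines $\ell_i$ with $(g\ell)_i$. The elements $x_1,y_1$ act on $\V_p$ by operators $X,Y$. Since $1+\sum_{j\ne1}s_{1j}$ acts on $\s_{n-1}$-invariants as $ne$, we have
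\begin{equation}\label{eq:CM}
[X,Y]+1=ne\quad\text{on }\V_p.
\end{equation}

We use the following standard facts.
\begin{itemize}
\item[(A)] $\R_p$ is the regular representation of $\s_n$, and $\HH/\m_p\HH=\End_\C(\R_p)$; see \cite[Theorem 1.7, Corollary 1.14]{EG}. In particular, $e\R_p=\C v$ and $\dim\V_p=n$.
\item[(B)] The map $p\mapsto(X,Y)$ is a bijection from $\cX$ to the set of conjugacy classes of pairs of $n\times n$ matrices for which $[X,Y]+1$ has rank one \cite[Theorem 11.16]{EG}.
\item[(C)] Let $\pi_\la$ be the simple $\s_n$-module labeled by $\la$, placed in degree $0$ and killed by the $y_i$. The induced $\HH$-module $\Delta(\la)=\C[x_1,\dots,x_n]\otimes\pi_\la$ has a graded simple quotient $L(\la)$. By definition, $x_\la$ is its support. The $x_\la$ are the $T$-fixed points of $\cX$; see \cite[\S\S4--5]{Go}.
\end{itemize}
We abbreviate $\R_{x_\la}$ and $\V_{x_\la}$ to $\R_\la$ and $\V_\la$. These spaces are graded, with $v$ in degree $0$.

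\subsection{Torus characters}
The Frobenius character of a graded $\s_n$-module $M$ is the symmetric function $\ch M=\sum_\mu\chi_T(\Hom_{\s_n}(\pi_\mu,M))\,s_\mu(\bz)$. Square brackets denote plethystic substitution: for example, $[\bz/(1-q)]$ replaces the power sum $p_r$ by $p_r/(1-q^r)$. Put $n(\la)=\sum_i(i-1)\la_i$ and $H_\la(q)=\prod_{b\in\la}(1-q^{h(b)})$. The hook-content formula \cite[I.3, Example 3]{Mac} reads
\begin{equation}\label{eq:hook}
s_\la\Big[\frac{1-u}{1-q}\Big]=\frac{q^{n(\la)}}{H_\la(q)}\prod_{b\in\la}\big(1-uq^{c(b)}\big).
\end{equation}
The substitution $p_r\mapsto1-u^r$ sends the product of power sums given by the cycle type of $w\in\s_n$ to $1-u\,|\mathrm{Fix}(w)|+O(u^2)$. Thus, by the Frobenius formula,
\begin{equation}\label{eq:inv}
(\ch M)[1-u]=\chi_T(M^{\s_n})-u\,\chi_T(M^{\s_{n-1}})+O(u^2).
\end{equation}

\begin{lem}\label{lem:char}
For every partition $\la$ of $n$,
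\[
\ch\R_\la=q^{-n(\la)}H_\la(q)\,s_\la\Big[\frac{\bz}{1-q}\Big],\qquad
\chi_T(\V_\la)=\sum_{b\in\la}q^{c(b)}.
\]
\end{lem}

\begin{proof}
Write $\Delta=\Delta(\la)$ and $\m=\m_{x_\la}$. A homogeneous $z\in\m$ of degree $\le0$ kills $\Delta_0$, because $\Delta_{<0}=0$ and $\Delta_0$ embeds in $L(\la)$. Being central, $z$ kills $\Delta$. Hence $\m^j\Delta\subset\Delta_{\ge j}$. By (A), each quotient $M=\m^j\Delta/\m^{j+1}\Delta$ is a sum of copies of $\R_\la$, so multiplication $\R_\la\otimes eM\to M$ is a graded isomorphism. Summing over $j$ gives
\[
\ch\Delta=\ch\R_\la\cdot\chi_T(e\Delta).
\]
A permutation has graded trace $\prod(1-q^r)^{-1}$ on $\C[x_1,\dots,x_n]$, where $r$ runs over its cycle lengths. So $\ch\Delta=s_\la[\bz/(1-q)]$. Now \eqref{eq:hook} and \eqref{eq:inv} at $u=0$ give $\chi_T(e\Delta)=q^{n(\la)}/H_\la(q)$, and the first formula follows. It implies $(\ch\R_\la)[1-u]=\prod_b(1-uq^{c(b)})$. The coefficient of $u$ gives the second formula.
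\end{proof}

\subsection{Fixed points and orbits}

\begin{prop}\label{prop:gr}
There is a $G$-equivariant map of sets $\gamma:\cX\to\Hilb^n\C^2$ such that $\gamma(x_\la)=y_\la$ for all $\la$.
\end{prop}

\begin{proof}
For $p\in\cX$, let $F_k\subset\V_p$ be spanned by the words of length $\le k$ in $X,Y$ applied to $v$. By \eqref{eq:CM}, we have $[X,Y]=-1$ on $\V_p/\bigcup_kF_k$. Taking traces shows that this quotient is zero. Again by \eqref{eq:CM}, $[X,Y]F_k\subset F_k$, so $X$ and $Y$ induce commuting operators of degree one on $\gr\V_p$. Therefore $\gr\V_p=S/I$ for a homogeneous ideal $I$ of colength $n$, the annihilator of $v$. Put $\gamma(p)=I$.

The isomorphism $g:\V_p\to\V_{gp}$ respects $v$ and the filtrations, and it intertwines $\ell_1$ with $(g\ell)_1$. Thus $\gamma(gp)=g\gamma(p)$. In particular, $\gamma(x_\la)$ is $T$-stable, and $S/\gamma(x_\la)\simeq\V_\la$ as $T$-modules. Lemmas \ref{lem:char} and \ref{lem:ideals}(1) give $\gamma(x_\la)=I_\la$.
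\end{proof}

\begin{prop}\label{prop:exist}
If $n=m(m+1)/2$, then $G$ has a fixed point in $\cX$.
\end{prop}

\begin{proof}
Put $a_0=0$ and $a_k=\frac{n}{k(k+1)}-\frac12$ for $k\ge1$. Define operators on $S$ by
\begin{equation}\label{eq:XY}
Xf=xf+a_k\,\partial_yf,\qquad Yf=yf-a_k\,\partial_xf\qquad(f\in S_k).
\end{equation}
In the commutator the terms $xyf$ and $a_ka_{k-1}\partial_x\partial_yf$ cancel, leaving
\[
[X,Y]f=a_{k+1}\big(\partial_x(xf)+\partial_y(yf)\big)-a_k(x\partial_xf+y\partial_yf)
=\big((k+2)a_{k+1}-ka_k\big)f.
\]
The scalar on the right is $-1$ for $k\ge1$ and $n-1$ for $k=0$. Since $a_m=0$, both operators preserve $S_{\ge m}$. On the $n$-dimensional space $S/S_{\ge m}$, the operator $[X,Y]+1$ is $n$ times the projection onto the constants. By (B), the pair defines a point $p\in\cX$.

At this point $\ell_1$ acts by $\rho(\ell):f\mapsto\ell f+a_k\{\ell,f\}$, where $\{-,-\}$ is the Poisson bracket with $\{x,y\}=1$. The bracket is $G$-invariant, so $\rho(g\ell)=g\rho(\ell)g^{-1}$ for all $g\in G$. Thus the pairs attached to $p$ and $gp$ are conjugate, and $gp=p$ by (B).
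\end{proof}

\begin{thm}\label{thm:CM}
The set $\cX^{SL_2}$ is $\{x_\stair\}$ when $n=m(m+1)/2$, and is empty for all other $n$. Every orbit $Gx_\la$ is closed, and $Gx_\la=Gx_{\la^t}$. For $\la\neq\stair$, this orbit is $G/T$ if $\la\ne\la^t$, and $G/N(T)$ if $\la=\la^t$.
\end{thm}

\begin{proof}
A $G$-fixed point is $T$-fixed, so it is some $x_\la$. Then $y_\la=\gamma(x_\la)$ is $G$-fixed, and $\la=\stair$ by Lemma \ref{lem:ideals}(3). Together with Proposition \ref{prop:exist}, this proves the first assertion.

The point $w_0x_\la$ is $T$-fixed and $\gamma$ sends it to $w_0y_\la=y_{\la^t}$. Hence $w_0x_\la=x_{\la^t}$. The remaining assertions now follow from Lemma \ref{lem:orbit}(1) and (2).
\end{proof}

\subsection{The representation $\R_\stair$}
Let $n=m(m+1)/2$. As $x_\stair$ is fixed, $G\times\s_n$ acts on $\R_\stair$. Write $\R_\stair=\bigoplus_\mu\pi_\mu\otimes V_\mu$, where the $V_\mu$ are $G$-modules. Let $\widetilde K_{\mu\la}(q,t)=t^{n(\la)}K_{\mu\la}(q,t^{-1})$ be the modified Kostka-Macdonald polynomials. Macdonald polynomials reduce to Schur functions when their two parameters are equal. In our notation this says \cite[VI.8, p.~355]{Mac}
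\begin{equation}\label{eq:Mac}
\sum_\mu\widetilde K_{\mu\la}(q,q^{-1})\,s_\mu=q^{-n(\la)}H_\la(q)\,s_\la\Big[\frac{\bz}{1-q}\Big].
\end{equation}

\begin{thm}\label{thm:char}
One has $\chi_T(V_\mu)=\widetilde K_{\mu,\stair}(q,q^{-1})$ and $V_\mu\simeq V_{\mu^t}$. As a $G$-module,
\[
\R_\stair\simeq\Big(\bigotimes_{k=1}^{m-1}(S_k\oplus S_{k-1})^{\otimes(m-k)}\Big)^{\oplus\dim\pi_\stair}.
\]
\end{thm}

\begin{proof}
The first formula is Lemma \ref{lem:char} combined with \eqref{eq:Mac}. The involution $s_\mu\mapsto s_{\mu^t}$ commutes with the substitution $[\bz/(1-q)]$ and fixes $s_\stair$. So it fixes $\ch\R_\stair$, whence $V_\mu\simeq V_{\mu^t}$.

Forgetting the $\s_n$-action in Lemma \ref{lem:char} gives
\[
\chi_T(\R_\stair)=\dim\pi_\stair\cdot q^{-n(\stair)}H_\stair(q)/(1-q)^n.
\]
Here $n(\stair)$ is the sum of the leg lengths. For $0\le k<m$, the staircase has $m-k$ boxes of leg length $k$, each of hook length $2k+1$. Such a box contributes the factor $q^{-k}+q^{1-k}+\dots+q^k$. This is $1$ for $k=0$, and $\chi_T(S_k\oplus S_{k-1})$ otherwise.
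\end{proof}

Grouping the boxes into principal hooks turns the tensor product into the module $U_m\otimes U_{m-2}\otimes\cdots$ of \cite{BG}.

\section{The Hilbert scheme of points in the plane}

\subsection{}
Scalar matrices fix homogeneous ideals, so the orbit $\Orb_\la=GL_2\cdot y_\la$ equals $Gy_\la$. Let $d_k$ be the number of boxes $(i,j)\in\la$ with $i+j=k$, and put $\la^+_j=|\{k: d_k\ge j\}|$ for $j\geq1$. The partition $\la^+$ is denoted $U(\la)$ in \cite{BG}.

\begin{thm}\label{thm:Hilb}
The partition $\la^+$ is steep, and $\overline{\Orb_\la}=\Orb_\la\cup\Orb_{\la^+}$. Let $K$ be the stabilizer of $y_\la$ in $G$.
\begin{enumerate}
\item If $\la=\stair$, then $K=G$. There are no other $G$-fixed points in $\Hilb^n\C^2$.
\item If $\la\ne\stair$ and $\la$, resp.\ $\la^t$, is steep, then $K=B$, resp.\ $B^-$. The orbit $\Orb_\la\simeq\Ps^1$ is closed.
\item In all other cases, $K=T$ for $\la\ne\la^t$ and $K=N(T)$ for $\la=\la^t$. The orbit $\Orb_\la$ is not closed, and its boundary is $\Orb_{\la^+}\simeq\Ps^1$.
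\end{enumerate}
\end{thm}

\begin{proof}
The stabilizers are read off from Lemmas \ref{lem:orbit}(1) and \ref{lem:ideals}. This proves (1) and (2).

The homogeneous ideals $I$ with $\dim S_k/I_k=d_k$ for all $k$ form a $G$-stable subvariety of $\Hilb^n\C^2$ containing $y_\la$. It is projective, being closed in a product of Grassmannians. By Lemma \ref{lem:orbit}(3), it contains a $B$-stable ideal $J$ with $\overline{\Orb_\la}=\Orb_\la\cup GJ$. The only $B$-stable subspace of codimension $d$ in $S_k$ is $y^dS_{k-d}$. Therefore the monomials outside $J$ are the $x^{k-j}y^j$ with $j<d_k$. That is, $J=I_{\la^+}$, and $\la^+$ is steep by Lemma \ref{lem:ideals}(2).

If $\la^+=\stair$, then $d_k=k+1$ for $k<m$ and $d_k=0$ otherwise, which forces $\la=\stair$. So in case (3), part (2) shows that $\Orb_{\la^+}\simeq\Ps^1$. It differs from $\Orb_\la$, which has dimension two.
\end{proof}

\subsection{The Procesi bundle}
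Let $\mathcal P$ be the Procesi bundle on $\Hilb^n\C^2$. By Haiman's theorem \cite{Ha}, its fiber $\mathcal P_\stair$ at $y_\stair$ has $GL_2\times\s_n$-character $\sum_\mu\widetilde K_{\mu,\stair}(q,t)s_\mu$. This formula is quoted from Haiman in \cite{BG} as well, and we have not used it above. Setting $t=q^{-1}$ and comparing with Theorem \ref{thm:char}, we recover the last result of \cite{BG}.

\begin{cor}
The representations $\mathcal P_\stair$ and $\R_\stair$ of $SL_2\times\s_n$ are isomorphic.\qed
\end{cor}

\end{document}
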